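\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
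\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[KdV equation]{Trace formulas for KdV solutions with no decay or smoothness of initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybkin represented KdV solutions with short-range initial data by a trace formula built on a Hankel operator. We remove the decay hypothesis altogether. Our representation holds for limits of smooth solutions in $H^{-1}_{\loc}$, provided that the Schr\"odinger operator is bounded from below. A second trace formula, written in terms of Airy functions of the initial Schr\"odinger operator, does not need the lower bound either. For short-range data and positive times we show that the Deift-Trubowitz formula converges at every point, and we prove Rybkin's conjecture on absolute convergence.
\end{abstract}
\maketitle

\section{Introduction}

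This paper deals with explicit representations of real solutions to the Korteweg-de Vries (KdV) equation
\begin{equation}
\begin{cases}
\partial_tq-6q\partial_xq+\partial_x^3q=0,\quad x\in\R,\ t\geq0,\\
q(x,0)=q(x).
\end{cases}\label{KdV}
\end{equation}
Since \cite{GGKM}, such representations have been sought in terms of the Schr\"odinger operator $\bL_q=-\partial_x^2+q$. Put
\[
\theta=\theta_{x,t}(k)=kx+4k^3t,\qquad \xi=\xi_{x,t}(k)=\ee^{2\ii\theta}.
\]
For short-range data, i.e. $\int(1+|x|)|q|<\infty$, Rybkin \cite[Theorem 6.1]{Ryb23} proved a trace formula which, in the absence of bound states, reads
\begin{equation}
q(x,t)=\partial_x\Big\{(PV)\!\int R\xi\,\frac{\mathrm dk}{\pi}+\int R\xi y\,\frac{\mathrm dk}{\pi}\Big\},\qquad
y+\bH(R\xi)y=-\bH(R\xi)1.\label{old}
\end{equation}
Here $R$ is the right reflection coefficient, $\bH(R\xi)$ is a Hankel operator on the Hardy space $H^2$, and the derivative is distributional. Bound states are then added by a binary Darboux transformation.

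The decay hypothesis is tied to the use of $R$. Different potentials of size $O(x^{-2})$ may have the same reflection coefficient \cite{ADM}, and without decay there are no Jost solutions to define $R$ with. The representations known beyond the short-range class keep either some decay or some smoothness. The determinant formula of Grudsky-Rybkin \cite{GR} needs only a lower bound at $-\infty$, but requires $\int^\infty x^{5/2}|q|<\infty$. In \cite{Ryb26} the trace formula is extended to $L^1\cap L^2$ data supported on $(0,\infty)$, and \cite{L2} develops an inverse scattering transform for all $L^2$ data. Kotani \cite{Kot} and Kong-Kotani-Zhang \cite{KKZ} solve \eqref{KdV} by means of Weyl functions and Toeplitz operators for classes of non-decaying but sufficiently smooth data.

We show that neither decay nor smoothness is needed. We consider limits of smooth solutions in $H^{-1}_{\loc}$, which we call admissible (see Definition \ref{def}). They include all solutions with data in $H^{-1}(\R)$, all solutions with periodic $H^{-1}_{\loc}$ data, and all $C^\infty$ solutions that are bounded from below, whatever their behavior at infinity.

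Our main result, Theorem \ref{main}, concerns every admissible solution with $\bL_q$ bounded from below. From the Weyl functions of the initial profile we build a bounded operator $\bS$ and a trace class Hankel operator $\bH$ on $H^2$. With $e_\alpha=\ii\alpha/(k+\ii\alpha)$ and $\alpha$ large, the Fredholm equation
\[
f_\alpha+\bS\bH f_\alpha=\bS e_\alpha
\]
is uniquely solvable, and each $f_\alpha$ gives $q(x,t)$ in closed form. If the solution is locally square integrable in $(x,t)$, then
\begin{equation}
q(x,t)=-\lim_{\alpha\to\infty}\partial_x\int f_\alpha\,\overline{e_\alpha}\,\frac{\mathrm dk}{\pi}.\label{new}
\end{equation}
In Theorem \ref{airy} we dispense with the lower bound. The diagonal Green's function at time $t$, which determines $q(\cdot,t)$, equals
\[
\partial_x\tr\big\{(\Pi_{x,t}-\Pi_{0,t})(\bL_q-E)^{-1}\big\},
\]
where $\Pi_{x,t}$ is an orthogonal projection defined by Airy functions of the initial operator $\bL_q$.

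For short-range data \eqref{new} turns into \eqref{old}. In Theorem \ref{short} we show that for $t>0$ both \eqref{old} and the Deift-Trubowitz formula \cite{DT} hold at every point. We also prove that $\re y\in L^1(\mathrm dk)$, as conjectured in \cite[Remark 6.2]{Ryb23}.

Like \cite{Ryb23}, we represent solutions whose existence is known from elsewhere. We prove no existence theorem, and we say nothing about weak solutions that are not limits of smooth ones.

Several ideas are borrowed. The splitting of the profile into two half-line pieces is from \cite{GR}, and Weyl functions serve as data in \cite{Kot,Ryb26,L2}. The inverse Marchenko operator is treated as a reproducing kernel by Volberg-Yuditskii \cite{VY}. The diagonal Green's function is the basic tool of Killip-Vi\c{s}an \cite{KV} at $H^{-1}$ regularity. Our Phragm\'en-Lindel\"of arguments are of the kind used by Bennewitz \cite{Ben}. Theorem \ref{airy} is close in spirit to G\'erard's formula for the Benjamin-Ono equation \cite{Ger}. Other uses of Airy functions in representing KdV solutions are found in \cite{CCR,QR}.

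Sections \ref{s2}--\ref{s4} contain notation and background. In Section \ref{s5} we follow the Weyl solutions along the flow. Theorems \ref{main}, \ref{airy} and \ref{short} are proved in Sections \ref{s6}, \ref{s7} and \ref{s8}. A lemma on smooth solutions is deferred to the Appendix.

\section{Notations}\label{s2}

\begin{itemize}
\item An integral without limits is over $\R$, and $(PV)\int=\lim_{A\to\infty}\int_{-A}^A$. Contours run from left to right.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(\R)$, and $\chi_S$ is the indicator of $S$. A prime stands for $\partial_x$.
\item Energy and momentum are related by $E=k^2$, $v=\im k\geq0$. A \emph{sector} is a set $\delta\leq\arg k\leq\pi-\delta$ with $\delta>0$.
\item $\omega(E)=(1+|E|^2)/|\im E|$.
\item $(\bJ f)(k)=f(-k)$ and $f^\#(k)=\overline{f(-\overline k)}$. We call $f$ \emph{symmetric} if $f^\#=f$.
\item $a\lesssim b$ means $a\leq Cb$, where $C$ does not depend on the spectral variable or on running indices.
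\end{itemize}

\section{Hardy spaces, Hankel operators and entire functions}\label{s3}

We refer to \cite{Nik} for Hardy spaces. Let $H^p=H^p_+$ and $H^p_-$ be those of the half planes $\C^\pm$, and let $\bP_\pm$ be the orthogonal projections of $L^2$ onto $H^2_\pm$. The Hankel and Toeplitz operators on $H^2$ with symbol $\varphi$ are $\bH(\varphi)=\bJ\bP_-\varphi$ and $\bT(\varphi)=\bP_+\varphi$. For $f,f_1\in H^2$,
\begin{equation}
\langle\bH(\varphi)f,f_1\rangle=\int\varphi ff_1^\#,\qquad
\langle f,e_\alpha\rangle=2\pi\alpha f(\ii\alpha),\qquad e_\alpha(k):=\frac{\ii\alpha}{k+\ii\alpha}.\label{rk}
\end{equation}

Let $\sigma$ be symmetric and $|\sigma|\leq1$. The operator $\bM=I+\sigma\bJ$ on $L^2$ acts on each pair $(f(k),f(-k))$ by a nonnegative $2\times2$ matrix of norm at most $2$. So $\bM$ and $\bM^{1/2}$ can be applied to any measurable function, and they commute with multiplication by even functions. Define the bounded nonnegative operator $\bS(\sigma)$ on $H^2$ by
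\[
\langle\bS(\sigma)f,f\rangle=\inf_{b\in H^2_-}\langle\bM(f+b),f+b\rangle.
\]
This is Krein's shorted operator (see \cite{AT}). If $\bP_{\mathcal N}$ is the orthogonal projection onto
\[
\mathcal N=(\bM^{1/2}H^2_-)^\perp=\{w\in L^2:\ \bM^{1/2}w\in H^2\},
\]
then the infimum equals $\|\bP_{\mathcal N}\bM^{1/2}f\|^2$. Hence
\begin{equation}
\bS(\sigma)f=\bM^{1/2}\bP_{\mathcal N}\bM^{1/2}f.\label{shorted}
\end{equation}
Writing $\bM$ in block form, one also obtains the Schur complement formula
\[
\bS(\sigma)=I+\bH(\overline\sigma)-\lim_{\epsilon\downarrow0}\bT(\sigma)\big[(1+\epsilon)I+\bH(\sigma)\big]^{-1}\bT(\sigma)^*,
\]
with a strong limit. If $\|\sigma\|_\infty<1$, then $\bS(\sigma)$ is invertible and
\begin{equation}
\bS(\sigma)^{-1}=\bP_+\bM^{-1}|_{H^2},\qquad\bM^{-1}=(1-|\sigma|^2)^{-1}(I-\sigma\bJ).\label{Sinv}
\end{equation}

We call a function $F$, analytic in $\C\setminus\R$, \emph{moderate} if $\log|F(E)|\leq C\omega(E)^p$ for some $C,p>0$. Moderate functions form an algebra. It contains entire functions of finite order, as well as nonzero Herglotz functions and their reciprocals.

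\begin{lemma}\label{liouville}
A moderate entire function satisfies $\log|F(E)|\leq C'(1+|E|)^p$, with $C'$ depending only on $C,p$. If it tends to zero along every nonreal ray, then $F=0$.
\end{lemma}

\begin{proof}
By the Levinson-Sj\"oberg theorem (see \cite{Dom}), a subharmonic function majorized by $|\im z|^{-p}$ in $|z|<2$ is bounded above in $|z|\leq1$ by a constant depending only on $p$. Rescaling gives the first claim. For the second, divide the plane by finitely many nonreal rays into angles of opening less than $\pi/p$, and apply the theorems of Phragm\'en-Lindel\"of and Liouville.
\end{proof}

\begin{lemma}\label{PL}
Let $F$ be analytic in $\C^+$, bounded in every sector, and subject to $|F(k)|\lesssim\exp|k|^N$ for some $N$. If its boundary values are in $L^2$, then $F\in H^2$.
\end{lemma}

\begin{proof}
For $\zeta\in C_c(\R)$, the function $\int F(k+s)\zeta(s)\dd s$ is continuous up to $\R$, where it is bounded by $\|F\|\|\zeta\|$. It is bounded in sectors. By the Phragm\'en-Lindel\"of theorem in two thin angles adjacent to $\R$, it is bounded in $\C^+$, and hence bounded there by $\|F\|\|\zeta\|$. Thus $\|F(\cdot+\ii v)\|\leq\|F\|$.
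\end{proof}

\section{Overview of Weyl theory}\label{s4}

The standard facts in this section can be found in \cite{EGNT}. Let $q=Q'$ with real $Q\in L^2_{\loc}$, and put $\psi^{[1]}=\psi'-Q\psi$. The equation $-\psi''+q\psi=E\psi$ is a first order system for $(\psi,\psi^{[1]})$ with locally integrable coefficients. The Wronskian is $W(\psi,\phi)=\psi\phi^{[1]}-\psi^{[1]}\phi$. Let $\mathbf u=(u_1,u_2)$ be the row of solutions whose Cauchy data $(\psi,\psi^{[1]})$ at $x=0$ are $(1,0)$ and $(0,1)$.

Assume the limit point case at $\pm\infty$. Then $\bL_q$ is self-adjoint, and for nonreal $E$ there are unique Weyl solutions
\[
\psi_\pm=u_1\pm m_\pm(E)u_2\in L^2(\R_\pm).
\]
The functions $m_\pm(x,E)=\pm\psi_\pm^{[1]}/\psi_\pm$ are Herglotz in $E$, and $m_\pm(E)=m_\pm(0,E)$. The diagonal Green's function is $G=-1/D$, where $D=m_+(x,E)+m_-(x,E)$. Put $\mu_\pm=\psi_\pm'/\psi_\pm\mp\ii k$. Then
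\begin{equation}
\mu_\pm=Q\pm(m_\pm(x,E)-\ii k),\qquad\mu_\pm'\pm2\ii k\mu_\pm+\mu_\pm^2=q.\label{ric}
\end{equation}
Since $\psi_\pm'/\psi_\pm=(G'\mp1)/2G$, it follows that
\begin{equation}
q=E+\Big(\frac{G'}{2G}\Big)'+\frac{G'^2+1}{4G^2}.\label{qG}
\end{equation}

Weyl discs on a bounded interval depend continuously on $Q\in L^2_{\loc}$. This has two consequences. First, $m_\pm(x,E)$ depend continuously on $Q$ within the limit point class, locally uniformly in $x$. Second, if $Q$ and $x$ range over compact sets, then $m_\pm(x,\ii)$ stay in a compact subset of $\C^+$. The Schwarz-Pick lemma then gives
\begin{equation}
|m_\pm(x,E)|+|\im m_\pm(x,E)|^{-1}\lesssim\omega(E).\label{pick}
\end{equation}

The Weyl matrix $M(E)$ is the symmetric matrix with $G=\mathbf uM\mathbf u^T$. It depends only on $m_\pm(E)$. Let $\varrho$ be its spectral measure. The map $g\mapsto\widehat g=\int g\,\mathbf u^T\dd x$ is unitary from $L^2$ onto $L^2(\varrho)$ and diagonalizes $\bL_q$. Moreover,
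\begin{equation}
[(\bL_q-E)^{-1}g](x)=\int\frac{\mathbf u(x,\lambda)\dd\varrho(\lambda)\,\widehat g(\lambda)}{\lambda-E}.\label{res}
\end{equation}
The same holds for quasi-derivatives, and the integrals converge absolutely.

\begin{lemma}\label{local}
Let $Q$ range over a compact subset of $L^2_{\loc}$, always in the limit point case. Let $J=[-b,b]$, let $\eta\in C_c^\infty$ equal $1$ on $[-b-3,b+3]$, and put
\[
\varepsilon=|k|^{-1}+\|(|k|^2-\partial_x^2)^{-1/2}(\eta q)\|.
\]
Then $\varepsilon\to0$ uniformly as $k\to\infty$. For large $k$ in a sector with $\dist(k^2,\Spec\bL_q)\geq1$,
\[
\|\mu_\pm\|_{L^2(J)}\lesssim\varepsilon,\qquad\sup_{x\in J}|m_\pm(x,k^2)-\ii k|\lesssim|k|\varepsilon.
\]
\end{lemma}

\begin{proof}
The first claim follows from compactness. It is enough to treat the $+$ sign. For real $s$ and $k$ in a sector we have $|s+2k|\gtrsim|s|+|k|$. Also, $(\partial_x+2\ii k)^{-1}$ maps $L^1$ to $L^2$ with norm $O(|k|^{-1/2})$. By contraction, the equation
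\[
\widetilde\mu=(\partial_x+2\ii k)^{-1}(\eta q-\widetilde\mu^2)
\]
has a solution with $\|\widetilde\mu\|\lesssim\varepsilon$. Then $\widetilde\psi=\exp(\ii kx+\int_0^x\widetilde\mu)$ solves the Schr\"odinger equation on $(-b-3,b+3)$.

Take a smooth $\zeta$ equal to $1$ for $x\leq b+1$ and to $0$ for $x\geq b+2$, and put
\[
w=(\bL_q-k^2)^{-1}(2\zeta'\widetilde\psi'+\zeta''\widetilde\psi).
\]
Then $\|w\|\lesssim|k|\ee^{-v(b+1)}$. The function $\zeta\widetilde\psi+w$ is a square integrable solution on $(-b-3,\infty)$, hence a multiple of $\psi_+$.

To the left of $b+1$ the function $w$ is itself a solution. On a bounded interval, $q$ is form bounded with respect to $-\partial_x^2$ with arbitrarily small relative bound. So the interior energy estimate gives $\|w\|_{L^\infty(J)}+\|w'\|_{L^2(J)}\lesssim|k|\|w\|$. As $|\widetilde\psi|\gtrsim\ee^{-vb}$ on $J$, the function $\mu_+-\widetilde\mu=\partial_x\log(1+w/\widetilde\psi)$ has norm $O(|k|^3\ee^{-v})$ in $L^2(J)$. This proves the first estimate.

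Finally, by \eqref{ric} the function $m_+-\ii k=\mu_+-Q$ is bounded in $L^2(J)$, and its derivative is $-2\ii k\mu_+-\mu_+^2$. The second estimate follows.
\end{proof}

\section{Weyl solutions under the KdV flow}\label{s5}

Fix a time interval $[0,t_*]$ and write $\bL_t=\bL_{q(\cdot,t)}$.

\begin{definition}\label{def}
A real $C^\infty$ solution of the KdV equation on $\R\times[0,t_*]$ is \emph{regular} if the operators $\bL_t$ on $C_c^\infty$ have a lower bound independent of $t$. An \emph{admissible solution} is a limit of regular solutions in $C([0,t_*];H^{-1}_{\loc})$ such that every $\bL_t$ is in the limit point case at $\pm\infty$.
\end{definition}

The approximating solutions need not have a common lower bound. Regular solutions are admissible, since a semibounded Schr\"odinger operator with a continuous potential is in the limit point case (the Povzner-Wienholtz theorem).

The KdV flow extends continuously from Schwartz data to $H^{-1}(\R)$ \cite{KV}, and from smooth periodic data to periodic $H^{-1}_{\loc}$ data \cite{KT,KV}. Such potentials define semibounded operators in the limit point case \cite{HM}, so all these solutions are admissible. The solutions with $H^{-1}(\R)$ data also satisfy
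\begin{equation}
q\in L^2_{\loc}(\R\times[0,t_*])\label{L2loc}
\end{equation}
by local smoothing \cite{KV}. So do the solutions with periodic $L^2_{\loc}$ data, by conservation of the $L^2$ norm.

Given an admissible solution, choose a primitive $Q\in C([0,t_*];L^2_{\loc})$. From now on $m_\pm=m_\pm(E)$ and $\varrho$ refer to the \emph{initial} profile.

\begin{proposition}\label{transfer}
For an admissible solution there is a row $\mathbf u(x,t,E)=(u_1,u_2)$ of solutions to $\bL_t\psi=E\psi$, with Wronskian $1$ and equal at $t=0$ to the row of Section \ref{s4}, with the following properties.
\begin{enumerate}
\item $\mathbf u$ and $\mathbf u^{[1]}$ are real entire functions of $E$ of finite order, locally uniformly in $x$.
\item $\psi_\pm=u_1\pm m_\pm u_2$ are square integrable at $\pm\infty$ for every $t$, and $1/\psi_\pm$ are moderate.
\item $g\mapsto\int g\,\mathbf u^T(x,t,\cdot)\dd x$ is a unitary map onto $L^2(\varrho)$ that diagonalizes $\bL_t$, and \eqref{res} holds for it. In particular, $\Spec\bL_t=\Spec\bL_0$.
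\item If $k\to\infty$ in a sector and $\dist(k^2,\Spec\bL_0)\geq1$, then, locally uniformly in $x$,
\[
\psi_\pm(x,t,k^2)=\exp\{\pm\ii\theta_{x,t}(k)+o(|k|)\}.
\]
Under \eqref{L2loc} the error is $o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $q$ is regular. Extend $\mathbf u$ from $t=0$ by the Lax system
\begin{equation}
-\psi''+q\psi=E\psi,\qquad\partial_t\psi=(2q+4E)\psi'-q'\psi.\label{lax}
\end{equation}
The extension is real entire in $E$, and its Wronskian is $1$. By Lemma \ref{app}, $\psi_\pm$ remain square integrable at $\pm\infty$. Their Wronskian is constant, so $\psi_+\psi_-=D(0,0)/D(x,t)$. Therefore
\begin{equation}
\psi_\pm=\Big(\frac{D(0,0)}{D(x,t)}\Big)^{1/2}\ee^{\pm\ii\theta\pm\Lambda/2},\label{psi}
\end{equation}
where $\Lambda=\log(\psi_+/\psi_-)-2\ii\theta$ and $\Lambda(0,0)=0$.

Eliminating $q$ from \eqref{lax} by \eqref{ric} gives
\[
\partial_t\log\psi_\pm=\pm4\ii k^3-\mu_\pm''+2\mu_\pm^3\pm6\ii k\mu_\pm^2.
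\]
Put $d=\mu_+-\mu_-=D-2\ii k$. Then $\Lambda'=d$ and $\partial_t\Lambda=Z-d''$, where
\[
Z=2d(\mu_+^2+\mu_+\mu_-+\mu_-^2)+6\ii k(\mu_+^2+\mu_-^2).
\]
Hence, for a fixed $\zeta\in C_c^\infty$ with $\int\zeta=1$,
\begin{equation}
\Lambda(x,t)=\int\zeta(s)\Big[\int_0^sd(\cdot,0)+\int_s^xd(\cdot,t)\Big]\dd s+\int_0^t\!\!\int(\zeta Z-\zeta''d)\dd s\dd t'.\label{Lam}
\end{equation}
The right hand side is controlled by local $L^2$ norms of $\mu_\pm$ and the local supremum of $|d|$.

Now let regular solutions $q_n$ converge to $q$, and choose primitives $Q_n\to Q$ in $C([0,t_*];L^2_{\loc})$. By \eqref{ric}, \eqref{pick} and \eqref{Lam}, $|\Lambda_n|\lesssim\omega^3$ locally uniformly in $(x,t)$. By \eqref{psi}, the functions $\psi_{\pm,n}$, $1/\psi_{\pm,n}$ and $\psi^{[1]}_{\pm,n}$ are moderate uniformly in $n$. The same is then true of $\mathbf u_n$ and $\mathbf u_n^{[1]}$.

For nonreal $E$ and each $t$, we have $\mu_{\pm,n}\to\mu_\pm$ in $L^2_{\loc}$ and $d_n\to d$ locally uniformly. By dominated convergence we can pass to the limit in \eqref{psi} and \eqref{Lam}. Lemma \ref{liouville} and Vitali's theorem now give (1) and (2).

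Let $\Phi(E)$ be the matrix of Cauchy data of $\mathbf u(\cdot,t,E)$ at $x=0$. It is real entire and $\det\Phi=1$. By (2), the Weyl matrix of $\bL_t$ is $\Phi M\Phi^T$. By Stieltjes inversion its measure is $\Phi\dd\varrho\,\Phi^T$, which proves (3).

Finally, apply Lemma \ref{local} to the limit solution. We get $D=2\ii k(1+o(1))$, and \eqref{Lam} yields
\[
|\Lambda(x,t)|\lesssim\sup_{t'}\varepsilon(t')+|k|\int_0^t\varepsilon(t')^2\dd t'=o(|k|).
\]
Under \eqref{L2loc} the last integral is $O(|k|^{-2})$. So (4) follows from \eqref{psi}, the case of real $k^2$ by continuity.
\end{proof}

\section{Trace formula and KdV solutions}\label{s6}

In this section $\bL_0$ is bounded from below. We normalize the solution so that
\begin{equation}
m_+\text{ is analytic and negative on }(-\infty,0).\label{norm}
\end{equation}
This is no restriction. By Lemma \ref{local}, $m_+$ is analytic and negative on some $(-\infty,-c)$, and the Galilean transformation $q\mapsto q(x+6ct,t)+c$ replaces $m_+(E)$ with $m_+(E-c)$.

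Our data are the two symmetric functions
\[
l(k)=\frac{\ii k-m_+}{\ii k+m_+},\qquad
\rho(k)=\frac{(\ii k+m_+)(\ii k-m_-)}{2\ii k(m_++m_-)},\qquad m_\pm=m_\pm(k^2).
\]
By \eqref{norm} and the exponential Herglotz representation, $\arg(-m_+(E))$ lies between $0$ and $\arg(-E)$. Hence $\re(m_+/\ii k)>0$, so that $l\in H^\infty$ and $|l|\leq1$.

Fix $h>0$ with $-h^2<\inf\Spec\bL_0$, and let $\Sigma$ be the contour $\im k=h+\delta|\re k|$, where $0<\delta\leq1$. On and above $\Sigma$ the function $\rho$ is analytic, and $l,\rho\to0$ at infinity by Lemma \ref{local}. For $t>0$ we have $|\xi|\lesssim\ee^{-c|k|^3}$ on $\Sigma$. Define operators on $H^2$ by
\[
\bS=\bS(l\xi_{x,t}^{-1}),\qquad
\langle\bH f,f_1\rangle=\int_\Sigma\rho\,\xi_{x,t}\,ff_1^\#\dd k.
\]
The Hankel operator $\bH$ is self-adjoint and does not depend on $h$ or $\delta$. It is trace class, being an absolutely convergent integral of rank one operators.

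\begin{theorem}\label{main}
Let $q(x,t)$ be an admissible solution with $\bL_0$ bounded from below, normalized by \eqref{norm}. For $x\in\R$, $0<t\leq t_*$ and $\alpha>h$, the equation
\begin{equation}
f_\alpha+\bS\bH f_\alpha=\bS e_\alpha\label{march}
\end{equation}
has a unique solution in $H^2$. Put $\tau_\alpha(x,t)=\int f_\alpha\overline{e_\alpha}\dd k$. Then, for each such $t$ and $\alpha$,
\begin{equation}
q(\cdot,t)=\frac{\psi''}{\psi}-\alpha^2,\qquad\psi=\big\{-\partial_x(\ee^{-2\alpha x}\tau_\alpha)\big\}^{1/2}>0.\label{exact}
\end{equation}
If \eqref{L2loc} holds, then for each such $t$, in the sense of distributions in $x$,
\begin{equation}
q(x,t)=-\frac1\pi\lim_{\alpha\to\infty}\partial_x\tau_\alpha(x,t).\label{trace}
\end{equation}
\end{theorem}

\begin{proof}
Fix $t>0$ and suppress it. With $\mathbf u$ from Proposition \ref{transfer}, put $\phi(s,k)=u_1(s,k^2)+\ii ku_2(s,k^2)$ and
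\begin{equation}
\Psi=\phi+l\,\bJ\phi=(1+l)\psi_+,\qquad
\Xi=\bJ\phi+\rho\Psi=\frac{\ii k+m_+}{m_++m_-}\,\psi_-.\label{PsiXi}
\end{equation}
Then $W(\Psi,\Xi)=-2\ii k$, and the kernel of $(\bL_t-k^2)^{-1}$ is $\frac{\ii}{2k}\Psi(s)\Xi(s')$ for $s\geq s'$.

Fix also $x$. Let $\theta=\theta_{x,t}$ and $\bM=I+l\xi^{-1}\bJ$. For compactly supported $g\in L^2$ define
\[
\widetilde g=\frac{\ee^{-\ii\theta}}{\sqrt{2\pi}}\int g\phi\dd s,\qquad
\bW g=\bM^{1/2}\widetilde g,\qquad
\bV g=\frac{\ee^{-\ii\theta}}{\sqrt{2\pi}}\int g\Psi\dd s.
\]
On the real line $\bV g=\bM\widetilde g=\bM^{1/2}\bW g$. We will show that $\bV$ is bounded from $L^2(x,\infty)$ to $H^2$ and that
\begin{equation}
\bV\bV^*=(I+\bS\bH)^{-1}\bS.\label{key}
\end{equation}

By linearity it suffices to consider real functions of $s$ and symmetric functions of $k$. Choose an integer $N$ with $|\phi|+|\phi^{[1]}|\lesssim\exp|k|^N$ locally in $s$, and take $\delta<\pi/(8N)$. Put $\gamma_\epsilon(k)=\exp(-\epsilon k^{4N})$ for $0<\epsilon\leq1$. Between $\R$ and $\Sigma$ these functions are uniformly bounded, and each decays like $\exp(-c|k|^{4N})$. This justifies the deformations of contours below.

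\emph{Step 1: a Parseval identity.} We have
\[
\langle(\bL_t-k^2)^{-1}g,g\rangle=\frac{\ii}{2k}\int g\Psi\dd s\int g\,\Xi\dd s+F(k^2),
\]
where $F$ is entire of finite order. Multiply by $k\gamma_\epsilon/(\pi\ii)$ and integrate over $\Sigma$. The left hand side gives $\langle\exp(-\epsilon\bL_t^{2N})g,g\rangle$, and $F$ contributes nothing. Insert $\Xi=\bJ\phi+\rho\Psi$ and move the term containing $\bJ\phi$ to $\R$, which is possible since $l\in H^\infty$. That term becomes $\int\gamma_\epsilon(\bM\widetilde g)\overline{\widetilde g}=\int\gamma_\epsilon|\bW g|^2$. Thus
\[
\langle\exp(-\epsilon\bL_t^{2N})g,g\rangle=\int\gamma_\epsilon|\bW g|^2\dd k+\int_\Sigma\gamma_\epsilon\rho\xi(\bV g)^2\dd k.
\]

For any $x'$ we have $\int_{x'}^\infty|\Psi|^2=\im(\Psi^{[1]}\overline\Psi)(x')/\im k^2$. By Lemma \ref{local} and Proposition \ref{transfer}(4), this is $O(\ee^{-c|k|^3})$ on $\Sigma$. So the last integral, with or without $\gamma_\epsilon$, is a bounded quadratic form on $L^2(x',\infty)$. Letting $\epsilon\downarrow0$, we obtain by monotone and dominated convergence
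\[
\|g\|^2=\|\bW g\|^2+\int_\Sigma\rho\xi(\bV g)^2\dd k.
\]
Hence $\bW$ and $\bV$ extend to bounded operators from $L^2(x',\infty)$ to $L^2$, for every $x'$.

\emph{Step 2: analyticity.} Let $g$ have compact support in $(x',\infty)$. By Proposition \ref{transfer}(4), $\ee^{\ii k(x-x')}\bV g$ is bounded in sectors. It lies in $H^2$ by Step 1 and Lemma \ref{PL}. By density this holds for all $g\in L^2(x',\infty)$, and for $k^2\notin\Spec\bL_0$ the value $(\bV g)(k)$ is still given by the defining integral. Taking $x'=x$, we get
\begin{equation}
\bV L^2(x,\infty)\subset H^2,\qquad\bW L^2(x,\infty)\subset\mathcal N.\label{incl}
\end{equation}
The adjoints $\bV^*$ and $\bW^*$ will refer to the restrictions to $L^2(x,\infty)$.

\emph{Step 3: inversion.} Let $w\in\mathcal N$ and $f=\bM^{1/2}w\in H^2$. We claim that
\begin{equation}
\bV(\bW^*w+\bV^*\bH f)=f.\label{inv}
\end{equation}
Take $z=\ii\alpha$ with $\alpha>h$, take $x'<x$, and put $p=\chi_{(x',\infty)}\Psi(\cdot,z)$. For a solution $Y(s,k)$ at energy $k^2$ write
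\[
[Y](k)=\frac{W(\Psi(\cdot,z),Y(\cdot,k))(x')}{\sqrt{2\pi}\,(k^2-z^2)}.
\]
Green's formula gives $\bV p=\ee^{-\ii\theta}[\Psi]$ in $\C^+$. On the real line, therefore, $\bV p=\bM b$ with $b=\ee^{-\ii\theta}[\phi]$. At almost every point $\bW p$ lies in the range of the matrix $\bM^{1/2}$, where this matrix is injective. Hence $\bW p=\bM^{1/2}b$, and
\[
\langle w,\bW p\rangle=\lim_{\epsilon\downarrow0}\int\gamma_\epsilon f\,\overline b\dd k
=\lim_{\epsilon\downarrow0}\int_\Sigma\gamma_\epsilon f\ee^{\ii\theta}[\bJ\phi]\dd k.
\]
Together with \eqref{PsiXi} this gives
\[
\langle w,\bW p\rangle+\int_\Sigma\rho\xi f\,\bV p\dd k=\lim_{\epsilon\downarrow0}\int_\Sigma\gamma_\epsilon f\ee^{\ii\theta}[\Xi]\dd k.
\]

For large $k$ on and above $\Sigma$, Lemma \ref{local} and Proposition \ref{transfer}(4) show that $|\ee^{\ii\theta}[\Xi]|\leq\ee^{-v(x-x')+o(|k|)}$. So we may drop $\gamma_\epsilon$ and then close the contour upwards. The only pole is $k=z$. Since $W(\Psi,\Xi)=-2\ii z$ there, the right hand side equals $\sqrt{2\pi}\,\ee^{\ii\theta(z)}f(z)$.

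As $x'\uparrow x$, the left hand side tends to $\int_x^\infty g\Psi(s,z)\dd s$, where $g=\bW^*w+\bV^*\bH f$. Thus $(\bV g)(\ii\alpha)=f(\ii\alpha)$ for all $\alpha>h$, which proves \eqref{inv}.

\emph{Step 4: the linear equation.} Given $f_1\in H^2$, take $w=\bP_{\mathcal N}\bM^{1/2}f_1$. Then $\bM^{1/2}w=\bS f_1$ by \eqref{shorted}, and $\bW^*w=\bW^*\bM^{1/2}f_1=\bV^*f_1$ by \eqref{incl}. With $\bK=\bV\bV^*$, \eqref{inv} becomes
\[
\bK(I+\bH\bS)=\bS.
\]
It follows that $(I-\bH\bK)(I+\bH\bS)=I$. Since $\bH$ is compact, $I+\bH\bS$ is invertible. Taking adjoints proves \eqref{key}. So \eqref{march} has the unique solution $f_\alpha=\bK e_\alpha$.

\emph{Step 5: recovery of $q$.} By \eqref{rk},
\begin{equation}
\tau_\alpha=\|\bV^*e_\alpha\|^2=2\pi\alpha^2\ee^{2\alpha x-8\alpha^3t}\int_x^\infty\Psi(s,\ii\alpha)^2\dd s.\label{tau}
\end{equation}
A Weyl solution below the spectrum is real and has no zeros. So $\psi$ is a constant multiple of $\Psi(\cdot,\ii\alpha)$, and \eqref{exact} follows.

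Assume \eqref{L2loc} and put $P(x)=\ee^{\alpha x-4\alpha^3t}\Psi(x,\ii\alpha)$. As $\alpha\to\infty$, we have $P\to1$ locally uniformly by Proposition \ref{transfer}(4), and $P'/P=\mu_+\to0$ in $L^2_{\loc}$ by Lemma \ref{local}. Differentiating \eqref{tau} gives $\tau_\alpha=\pi\alpha P^2+\tau_\alpha'/(2\alpha)$. Differentiating again and using \eqref{ric}, we get
\[
\tau_\alpha'=\pi(\mu_+'+\mu_+^2-q)P^2+\frac{\tau_\alpha''}{2\alpha}.
\]
The first term tends to $-\pi q$ in $H^{-1}_{\loc}$. For the second, note that for $x<b$
\[
\tau_\alpha(x)=\ee^{-2\alpha(b-x)}\tau_\alpha(b)+2\pi\alpha^2\int_x^b\ee^{-2\alpha(s-x)}P^2\dd s,
\]
and $\tau_\alpha(b)=O(\|e_\alpha\|^2)=O(\alpha)$. Hence $\tau_\alpha/\alpha\to\pi$ locally uniformly, and $\tau_\alpha''/\alpha\to0$ in distributions. This proves \eqref{trace}.
\end{proof}

\begin{remark}
No assumption is made on the type of the spectrum. We may have $|l|=1$ almost everywhere, and $\bS$ is never inverted. Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.
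\end{remark}

\section{How to dispense with the lower bound}\label{s7}

If $\bL_0$ is not bounded from below, there is no contour passing above its spectrum. We then replace $\ee^{-\ii\theta}$ by an entire function of the energy. For $t>0$ put
\[
a_s(E)=\Ai\Big(-\frac{s+6tE}{(6t)^{1/3}}\Big),\qquad s\in\R.
\]
These functions are uniformly bounded for real $E$. The Airy equation and the asymptotics of $\Ai$ give
\begin{equation}
\partial_s^2a_s=-\Big(\frac s{6t}+E\Big)a_s,\qquad
a_s(k^2)=\exp\{-\ii\theta_{s,t}(k)+O(\log|k|)\},\label{ai}
\end{equation}
the latter as $k\to\infty$ in sectors. Since $-\partial_E\log a_s$ is a Herglotz function, $1/a_s$ is moderate.

Consider the bounded nonnegative operator
\[
\mathbb A_{x,t}=\int_{-\infty}^xa_s(\bL_0)\,\chi_{\R_-}\,a_s(\bL_0)\,\ee^s\dd s
\]
on $L^2$. Let $\Pi_{x,t}$ be the orthogonal projection onto the closure of its range, that is, the strong limit of $\mathbb A_{x,t}(\epsilon+\mathbb A_{x,t})^{-1}$ as $\epsilon\downarrow0$. Only the initial profile enters this definition.

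\begin{theorem}\label{airy}
Let $q(x,t)$ be any admissible solution and $0<t\leq t_*$. There is a unitary operator $\bU_t$ on $L^2$ such that
\begin{equation}
\bU_t^*\bL_t\bU_t=\bL_0,\qquad\bU_t^*\chi_{(-\infty,x)}\bU_t=\Pi_{x,t}\quad\text{for all }x.\label{unit}
\end{equation}
Consequently, for any nonreal $E$, the solution $q(\cdot,t)$ is given by \eqref{qG} with
\begin{equation}
G(x,t,E)=\partial_x\tr\big\{(\Pi_{x,t}-\Pi_{0,t})(\bL_0-E)^{-1}\big\}.\label{trG}
\end{equation}
\end{theorem}

We take for $\bU_t$ the transform of Proposition \ref{transfer}(3) at time $0$, followed by the inverse transform at time $t$. The first identity in \eqref{unit} then holds.

For $g\in L^2$, let $\mathbf w_g(E)=\int(\lambda-E)^{-1}\dd\varrho\,\widehat g$. By \eqref{res}, this is the column of Cauchy data of $(\bL_0-E)^{-1}g$ at the origin. If $F$ is an entire scalar or row function, then
\begin{equation}
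\int\frac{F(\lambda)\dd\varrho\,\widehat g}{\lambda-E}-F(E)\mathbf w_g(E)\quad\text{is entire}\label{ent}
\end{equation}
whenever the integral converges absolutely. To see this, split both integrals into $|\lambda|\leq n$ and $|\lambda|>n$ with $n$ arbitrary. Put $\mathbf m=(1,-m_-)^T$, so that $\psi_-=\mathbf{um}$.

\begin{lemma}\label{support}
Let $0\leq t\leq t_*$. The function $\bU_tg$ vanishes on $(-\infty,x)$ if and only if there is a moderate function $A$ such that $\mathbf w_g-A\mathbf m$ is entire and
\begin{equation}
|A(k^2)|\leq|\ee^{\ii\theta_{x,t}(k)}|\,\ee^{o(|k|)}\label{growth}
\end{equation}
as $k^2\to\infty$ along each nonreal ray.
\end{lemma}

\begin{proof}
Let $w(\cdot,E)=(\bL_t-E)^{-1}\bU_tg$. By \eqref{res}, $w(s,\cdot)$ is moderate and tends to zero along nonreal rays. By \eqref{ent}, the functions $w-\mathbf u\mathbf w_g$ and $w^{[1]}-\mathbf u^{[1]}\mathbf w_g$ are entire.

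If $\bU_tg=0$ on $(-\infty,x)$, then $w=A(E)\psi_-$ on $(-\infty,x]$. By Proposition \ref{transfer}, $A=w(x)/\psi_-(x)$ is moderate and satisfies \eqref{growth}. The matrix with rows $\mathbf u(x)$ and $\mathbf u^{[1]}(x)$ maps $\mathbf w_g-A\mathbf m$ to an entire column, and its inverse is entire. So $\mathbf w_g-A\mathbf m$ is entire.

Conversely, suppose that $A$ exists, and let $s<x$. The function
\[
w(s)-A\psi_-(s)=(w-\mathbf u\mathbf w_g)(s)+\mathbf u(s)(\mathbf w_g-A\mathbf m)
\]
is entire and moderate. It tends to zero along nonreal rays, because $|A\psi_-(s)|\leq\ee^{-v(x-s)+o(|k|)}$. By Lemma \ref{liouville} it vanishes. Hence $\bU_tg=(\bL_t-E)w=0$ on $(-\infty,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{airy}]
Put $g_s=a_s(\bL_0)g$. The kernel of $\mathbb A_{x,t}$ consists of those $g$ for which
\begin{equation}
g_s=0\text{ on }\R_-\quad\text{for all }s\leq x.\label{ker}
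\end{equation}
We must show that \eqref{ker} holds if and only if $\bU_tg=0$ on $(-\infty,x)$. Note that $\mathbf w_{g_s}-a_s\mathbf w_g$ is entire by \eqref{ent}.

Let $\bU_tg=0$ on $(-\infty,x)$, and let $A$ be given by Lemma \ref{support}. Then $\mathbf w_{g_s}-a_sA\mathbf m$ is entire. For $s\leq x$, \eqref{ai} and \eqref{growth} give $|a_sA|\leq\ee^{o(|k|)}$. Lemma \ref{support} at $(x,t)=(0,0)$ now yields \eqref{ker}.

Conversely, assume \eqref{ker}. For $s\leq x$ and nonreal $E$ we then have
\[
(\bL_0-E)^{-1}g_s=B_s(E)\,\psi_-(\cdot,0,E)\quad\text{on }\R_-,\qquad\mathbf w_{g_s}=B_s\mathbf m.
\]
By the spectral theorem and \eqref{ai}, the map $s\mapsto(\bL_0-E)^{-1}g_s$ is bounded and twice continuously differentiable in $L^2$, and
\[
\Big(\partial_s^2+\frac s{6t}+E\Big)(\bL_0-E)^{-1}g_s=-g_s.
\]
Restricting to $\R_-$, we see that $B_s(E)$ is a solution of the equation in \eqref{ai} that stays bounded as $s\to-\infty$. Therefore $B_s=Aa_s$ with $A=B_x/a_x$.

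The function $B_x$ is the first entry of $\mathbf w_{g_x}$, so it is moderate and bounded at infinity along nonreal rays. Hence $A$ is moderate and satisfies \eqref{growth}. Moreover, $a_s(\mathbf w_g-A\mathbf m)=a_s\mathbf w_g-\mathbf w_{g_s}$ is entire for every $s\leq x$. These $a_s$ have no common zero, so $\mathbf w_g-A\mathbf m$ is entire. By Lemma \ref{support}, $\bU_tg=0$ on $(-\infty,x)$. This proves \eqref{unit}.

For a bounded interval $J$, the operator $\chi_J(\bL_t-E)^{-1}$ differs from the Dirichlet resolvent on $J$ by an operator of finite rank. It is therefore trace class, and its trace is $\int_JG\dd x$. Now \eqref{trG} follows from \eqref{unit}.
\end{proof}

\section{Short-range data revisited}\label{s8}

Let $\int(1+|x|)|q|<\infty$. We recall some facts from \cite{DT,Mar}. The Jost solutions $Y_\pm(x,k)\sim\ee^{\pm\ii kx}$, $x\to\pm\infty$, are analytic in $\C^+$ and continuous up to $\R$. For real $k\neq0$,
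\begin{equation}
TY_-=\overline{Y_+}+RY_+,\qquad R=\frac T{2\ii k}\int\ee^{-\ii ks}q(s)Y_-(s,k)\dd s.\label{scat}
\end{equation}
The transmission coefficient $T=-2\ii k/W(Y_+,Y_-)$ is bounded in $\C^+$ away from finitely many simple poles $\ii\kappa_n$. The residue of $TY_-$ at $\ii\kappa_n$ is $\ii c_n^2Y_+$, where $c_n=\|Y_+(\cdot,\ii\kappa_n)\|^{-1}$. For $|k|\geq a:=1+2\|q\|_{L^1}$, both $T$ and $\ee^{\ii ks}Y_-(s,k)$ are uniformly bounded. Put
\begin{align*}
\varphi&=R\xi-\sum_n\frac{\ii c_n^2\xi(\ii\kappa_n)}{k-\ii\kappa_n},\\
\mathcal B(F)&=(PV)\!\int R\xi F\dd k+2\pi\sum_nc_n^2\xi(\ii\kappa_n)F(\ii\kappa_n).
\end{align*}
By \eqref{rk}, $\langle\bH(\varphi)f,f_1\rangle=\mathcal B(ff_1^\#)$. We keep the bound states in the symbol, whereas \cite{Ryb23} adds them by a Darboux transformation.

\begin{theorem}\label{short}
Let $q$ be short-range and $t>0$. Let $y(\cdot,x,t)$ be the unique $H^2$ solution of $y+\bH(\varphi)y=-\bH(\varphi)1$. Then $\re y\in L^1(\mathrm dk)$, the function $q(\cdot,t)$ is continuous, and for every $x$
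\begin{align}
q(x,t)&=\frac1\pi\partial_x\mathcal B(1+y)=-\frac2\pi\partial_x\int\re y\dd k,\label{lin}\\
q(x,t)&=\frac{2\ii}\pi(PV)\!\int kR\xi(1+y)^2\dd k-4\sum_n\kappa_nc_n^2\xi(\ii\kappa_n)(1+y(\ii\kappa_n))^2.\label{DT}
\end{align}
All principal values exist at every $x$, and the derivatives are classical.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction of \eqref{march} to the Marchenko equation.} Move the origin so that $Y_+(\cdot,0)>0$ on $[0,\infty)$. Then $r=Y_+'(\cdot,0)/Y_+(\cdot,0)\in L^1(\R_+)$. Choose the primitive with $Q(0)=r(0)$. Then $m_+$ increases on $(-\infty,0)$ to $m_+(0)=0$, so \eqref{norm} holds.

For real $k\neq0$ put $n=Y_+'/Y_+-r$ and $\ell=(\ii k-n)/(\ii k+n)$. We have
\[
\ell'=-2\ii k\ell+r(1-\ell^2),\qquad\ell(0)=l,\qquad\ell(+\infty)=0.
\]
Hence $\big||\ell|'\big|\leq|r|(1-|\ell|^2)$ and $\|l\|_\infty\leq\tanh\|r\|_{L^1(\R_+)}<1$.

At $t=0$ we have $\Psi=T_+Y_+$ with $T_+=(1+l)/Y_+(0,k)$. Since $Y_+(0,k)$ has no zeros in the closed half plane and tends to $1$, both $T_+$ and $1/T_+$ are in $H^\infty$. Comparing Wronskians gives $T_+\Xi=TY_-$, and $|T_+|^2=1-|l|^2$ on $\R$. From \eqref{PsiXi} and \eqref{scat} we then obtain, as in \cite[Proposition 3.1]{GR},
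\[
R=-\overline l\,T_+/\overline{T_+}+T_+^2\rho,\qquad T_+^2\rho=\frac{TY_-(0,k)-T_+}{Y_+(0,k)}.
\]
Thus $T_+^2\rho$ has residue $\ii c_n^2$ at $\ii\kappa_n$ and is bounded away from these points.

Now let $t>0$. For symmetric $f\in H^2$, we use \eqref{Sinv} and move $\Sigma$ to $\R$ to get
\[
\langle(\bS^{-1}+\bH)T_+f,T_+f\rangle=\|f\|^2-\int\frac{\overline l\,T_+}{\overline{T_+}}\xi f^2+\int_\Sigma T_+^2\rho\xi f^2=\|f\|^2+\mathcal B(f^2).
\]
So $I+\bH(\varphi)$ is invertible, and
\[
(I+\bS\bH)^{-1}\bS=\bT(T_+)(I+\bH(\varphi))^{-1}\bT(T_+)^*.
\]
Also $\bT(T_+)^*e_\alpha=T_+(\ii\alpha)e_\alpha$, where $T_+(\ii\alpha)\to1$ and does not depend on $x$. Since $q\in H^{-1}(\R)$, \eqref{trace} applies and takes the form
\begin{equation}
q=\frac1\pi\lim_{\alpha\to\infty}\partial_x\Big\{\mathcal B(e_\alpha^2)-\big\langle(I+\bH(\varphi))^{-1}\bH(\varphi)e_\alpha,\bH(\varphi)e_\alpha\big\rangle\Big\}.\label{abel}
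\end{equation}

\emph{Step 2: the functional $\mathcal B$.} Let $\mathcal X=\C+H^2+H^1$ with the usual norm of a sum of spaces, and let $|x|\leq b$. Put $J_0=(-\infty,1]$, $J_j=(2^{j-1},2^j]$ for $j\geq1$, and $M_j=\int_{J_j}|q|$. Restricting the integral in \eqref{scat} to $J_j$ defines functions $R_j$ with $R=\sum R_j$. They are analytic for $|k|>a$, $v>0$, and satisfy $|kR_j|\lesssim M_j\exp(2^{j+1}v)$.

Let $k_j=a+((2^j+b)/(12t))^{1/2}$. If $A\geq k_j$ and $0\leq v\leq|\re k|-A$, then
\begin{equation}
|kR_j\xi|\lesssim M_j\exp\{-16tv^3-24tv(A^2-k_j^2)\}.\label{Rj}
\end{equation}
Let $\Gamma(A)$ be the pair of rays $v=|\re k|-A\geq0$. Let $\Gamma_j$ consist of $\Gamma(k_j)$ and the real segments $a\leq|k|\leq k_j$. By Carleson's embedding theorem, restriction maps $H^p$ to $L^p(\Gamma(A))$, $p=1,2$, with norm independent of $A$. So for $F\in\mathcal X$
\[
\int_{\Gamma_j}|kR_j\xi F||\mathrm dk|\lesssim2^{j/2}M_j\|F\|_{\mathcal X},\qquad\sum_j2^{j/2}M_j<\infty.
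\]

Consider $\int_{a<|k|<A}kR_j\xi F\dd k$. For $A\geq k_j$ it equals the integral over $\Gamma_j$ minus that over $\Gamma(A)$. By \eqref{Rj} the latter is $O(M_j\|F\|_{\mathcal X})$. It tends to zero as $A\to\infty$ for bounded $F$, and so for all $F$ by density. For $A<k_j$ the domain of integration is a part of $\Gamma_j$. The same holds without the factor $k$. Dominated convergence in $j$ shows that, for $F$ in $\mathcal X$ or in $k\mathcal X$,
\begin{equation}
(PV)\!\int R\xi F=\int_{-a}^aR\xi F+\sum_j\int_{\Gamma_j}R_j\xi F.\label{series}
\end{equation}
Each term is smooth in $x$ as a functional on $\mathcal X$, and the series of derivatives converges uniformly in norm. Thus $\mathcal B$ is continuously differentiable in $x$ in the norm of $\mathcal X^*$, with derivative $F\mapsto\mathcal B(2\ii kF)$.

\emph{Step 3: the formulas.} By \eqref{series}, $\mathcal B(e_\alpha^2)\to\mathcal B(1)$. Since $\varphi\in L^2$, we also have $\bH(\varphi)e_\alpha\to\bH(\varphi)1$ in $H^2$. Both limits are locally uniform in $x$. So \eqref{abel} gives $\pi q=\beta'$, where $\beta=\mathcal B(1+y)$ is real. By Step 2, $y$ and $\beta$ are continuously differentiable in $x$. This is the first formula in \eqref{lin}.

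The equation for $y$ reads
\begin{equation}
\langle y,f\rangle+\mathcal B((1+y)f^\#)=0,\qquad f\in H^2.\label{weak}
\end{equation}
Taking $f=y$ gives $\beta=\|y\|^2+\mathcal B((1+y)^2)$. When we differentiate this, the terms containing $\partial_xy$ cancel by \eqref{weak}. Hence $\beta'=\mathcal B(2\ii k(1+y)^2)$, which is \eqref{DT}.

Finally, take for $f$ in \eqref{weak} the reproducing kernel at $z\in\C^+$. We get
\[
2\pi\ii\,zy(z)=z\,\mathcal B\Big(\frac{1+y}{k+z}\Big)=\beta-\mathcal B\Big(\frac{k(1+y)}{k+z}\Big).
\]
By Step 2, the functional $f\mapsto\mathcal B(k(1+y)f)$ is bounded on $H^2$. So the last term is an $H^2$ function of $z$, and consequently
\[
y-\frac\beta{2\pi\ii(k+\ii)}\in H^1.
\]
Functions in $H^1$ have integral zero. Taking real parts, we conclude that $\re y\in L^1$ and $\int\re y\dd k=-\beta/2$. This completes the proof of \eqref{lin}.
\end{proof}

\section{Appendix}

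The evolution of Weyl functions under the KdV flow is well known under conditions at infinity (see e.g. \cite{Ryb08}). We need it under a lower bound alone.

\begin{lemma}\label{app}
Let $q$ be a regular solution and $E$ nonreal. A solution of \eqref{lax} that is square integrable at $\pm\infty$ for $t=0$ remains so for all $t\in[0,t_*]$.
\end{lemma}

\begin{proof}
We treat $+\infty$, the other end being analogous. By \eqref{lax}, the ratio $n=\psi'/\psi$ at $x=0$ obeys $\partial_tn=\mathcal R(n)$, where
\[
\mathcal R(n)=2q'n+(2q+4E)(q-E-n^2)-q''
\]
and the coefficients are taken at $x=0$. Let now $n(t,E)$ be this ratio for the right Weyl solution of $\bL_t$. It is continuous in $t$. By uniqueness for the Riccati equation, it suffices to show that
\[
\Delta(k)=n(t,k^2)-n(0,k^2)-\int_0^t\mathcal R(n)\dd t'
\]
vanishes. The common lower bound and the Herglotz representation show that $\Delta$ is analytic and polynomially bounded in some half plane $\im k\geq h$.

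Fix $X>0$ and let $E=-\kappa^2$, $\kappa\to\infty$. Let $\psi_X$ solve $\bL_t\psi=E\psi$ with $\psi_X(X)=0$, $\psi_X'(X)=-1$, and put $n_X=\psi_X'(0)/\psi_X(0)$. Uniformly in $t$ we have $\psi_X(0)\sim\ee^{\kappa X}/(2\kappa)$. Evaluating $W(\psi_X,\psi_+)$ at $0$ and $X$, with $\psi_+$ the right Weyl solution of $\bL_t$, and using Lemma \ref{local}, we get
\[
n-n_X=\frac{\psi_+(X)}{\psi_+(0)\psi_X(0)}=O(\kappa\ee^{-2\kappa X}).
\]
By the KdV equation, $\partial_t\psi_X-(2q+4E)\psi_X'+q'\psi_X$ also solves $\bL_t\psi=E\psi$. Evaluating its Wronskian with $\psi_X$ at $0$ and $X$ gives
\[
\partial_tn_X-\mathcal R(n_X)=\frac{2q(X,t)+4E}{\psi_X(0)^2}=O(\kappa^4\ee^{-2\kappa X}).
\]
Therefore $\Delta(\ii\kappa)=O(\ee^{-\kappa X})$ for every $X$. A polynomially bounded analytic function in a half plane with this property is zero.
\end{proof}

\end{document}
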